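# Singularity avoiding slicings in bimetric relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slicing of a bimetric spacetime must stay spacelike for both metrics $g$ and $f$. Gauges imposed on their geometric mean $h$ were proposed in the hope that they would avoid the singularities of both. We show that in general they do not, and we construct a replacement. For exact solutions describing the rapid collapse of null dust with proportional mass profiles, the mean maximal slicing stays spacelike for both metrics if and only if the mass ratio is at most $5/3$. Every slicing condition that refers to a single composite metric fails for some mass ratio. The replacement is the balanced slicing, in which a weighted sum of the two mean curvatures vanishes. In every spherically symmetric bimetric spacetime, its slices cannot turn null for either metric, and they exist between barriers. For the collapse solutions it gives a global, singularity avoiding foliation for every pair of positive masses. This range is optimal, since no slicing works when one mass vanishes. We also correct the published equation for the mean maximal slicing.

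**Keywords:** Hassan–Rosen bimetric theory, maximal slicing, geometric mean, singularity avoidance, numerical relativity.

## 1 Introduction and background

Bimetric relativity (BR) [1, 2] couples two Lorentzian metrics $g$ and $f$ through the principal square root $S=(g^{-1}f)^{1/2}$. Its field equations are

$$
G_g+\frac{\kappa_g}{\ell^2}\sum_{n=0}^3\beta_{(n)}Y_n(S)=\kappa_gT_g,\qquad
G_f+\frac{\kappa_f}{\ell^2}\sum_{n=0}^3\beta_{(4-n)}Y_n(S^{-1})=\kappa_fT_f. \tag{1.1}
$$

Here $Y_n(S)=\sum_{j=0}^n(-1)^je_{n-j}(S)S^j$, the $e_n$ are the elementary symmetric polynomials, and $T_g,T_f$ are independent matter sources.

A simulation of gravitational collapse needs slices that cover the exterior of the black hole and keep away from the singularity. In general relativity (GR), maximal slicing is the classical choice. In the Schwarzschild spacetime its slices accumulate on the cylinder $r=3M/2$ [3, 4]. More generally, contracting hypersurfaces act as barriers for them [5], and gradient estimates keep them spacelike [6, 7].

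In BR the same slices must be spacelike for two metrics. Kocic [8] suggested slicing with respect to the geometric mean $h=gS$, and Torsello [9] computed the standard gauge and the maximal slicing for $h$. That work left open whether these "mean gauges" avoid the singularities of both metrics, and whether a slicing can be maximal for both. The collapse simulations of [10] use maximal slicing with respect to $g$. Later work on the initial value problem, such as [11], concerns hyperbolicity with a fixed flat $f$. We know of no earlier proof that a slicing condition remains usable for two nonproportional metrics throughout a collapse.

In this paper we answer both questions in the negative and supply a gauge that does work. There are three groups of results.

1. We introduce the *balanced slicing* $K+\eta\tilde K=0$, where $\eta>0$ is a constant. Without symmetry, it has an elliptic lapse equation, a barrier principle and an integral bound on the boosts of its slices. In spherical symmetry we prove a pointwise bound and an existence theorem (Theorem 1).
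2. On exact collapse solutions, the balanced slicing is a global, singularity avoiding foliation for all positive masses (Theorem 2).
3. The mean maximal slicing is elliptic, contrary to what is stated in [9]. On the same solutions it breaks down beyond the sharp mass ratio $5/3$ (Theorem 3). No condition built on a single composite metric, including the mean $1+\log$ condition, works for all mass ratios (Theorem 4).

We do not address the hyperbolicity of the full evolution system.

**Structure of the paper.** Subsections 1.1 and 1.2 introduce admissible slices and the collapse solutions. Section 2 develops the balanced slicing, and section 3 applies it to the collapse. Section 4 treats the mean gauges, and section 5 concludes. The longer computations are in appendix A.

**Notation.** As in [9], a tilde marks the $f$-sector and $\#$ marks the $h$-sector. The spatial metrics of $g,f,h$ are $\gamma,\varphi,\chi$, and their lapses are $\alpha,\tilde\alpha,H$. The future unit normal is $\nu^\mu$ and $K=-\nabla_\mu\nu^\mu$, so $K>0$ means contraction. The index $a$ takes the values $g$ and $f$.

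### 1.1 Gauge fixing and admissible slices

We call a hypersurface *admissible* if it has a normal covector that is timelike and future pointing for both $g$ and $f$. The bimetric $3+1$ decomposition requires admissible slices. On them, the lapses and shifts obey [8, 9]

$$
\alpha=W\tilde\alpha,\qquad \alpha\tilde\alpha=\lambda H^2,\qquad
\beta^i-\tilde\beta^i=\lambda^{-1}(\alpha\,\mathsf n^i+\tilde\alpha\,\tilde{\mathsf n}^i). \tag{1.2}
$$

Here $\mathsf n^i,\tilde{\mathsf n}^i$ are the separation parameter $\mathbf p$ expressed in the two spatial frames, and $\lambda=(1+\mathbf p^2)^{1/2}$. The ratio $W$ is fixed by the dynamics [12], so one condition determines all three lapses.

The null cone of $h$ lies in the convex hull of those of $g$ and $f$ [2]. An admissible slice is therefore spacelike for $h$. The converse is false, and this is why the mean gauges can fail.

### 1.2 The collapse solutions

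Write the ingoing Vaidya metric as

$$
\mathbf g[m]=-\Big(1-\frac{2m(v)}r\Big)dv^2+2\,dv\,dr+r^2d\Omega^2,
$$

on the region $r>0$ together with the regular center $r=0$, $v<0$. For a constant $c>0$, set

$$
g=\mathbf g[m_g],\qquad f=c^2\,\mathbf g[m_f],\qquad\text{so that}\qquad h=c\,\mathbf g\big[\tfrac12(m_g+m_f)\big]. \tag{1.3}
$$

The mass functions are continuous, piecewise smooth and nondecreasing. They vanish for $v\le0$ and equal $M_g,M_f$ for $v\ge v_1$. The pair (1.3) solves (1.1), with null dust of nonnegative density in each sector, if

$$
\beta_{(1)}+2c\beta_{(2)}+c^2\beta_{(3)}=0,\qquad
\sum_{n=0}^3\binom3nc^n\beta_{(n)}=\sum_{n=0}^3\binom3nc^n\beta_{(n+1)}=0. \tag{1.4}
$$

The first condition fixes $c$, and the others remove the cosmological constants. Solutions of this type were studied in [13, 14], and appendix A.1 verifies them.

We put $m_-=\min(m_g,m_f)$ and $M_-=\min(M_g,M_f)$. Slow Vaidya collapse produces naked singularities already in GR [15]. We therefore call the collapse *rapid* if

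$$
\delta:=m_-(v_0)-v_0>0\quad\text{for some }v_0>0. \tag{1.5}
$$

This holds, for example, when $v_1<M_-$. It does not restrict the ratio of the masses.

## 2 The balanced slicing

In this section we replace the mean curvature of the mean metric by a mean of the two mean curvatures. An admissible slice is *balanced* if

$$
\mathcal K:=K+\eta\tilde K=0. \tag{2.1}
$$

For proportional metrics this is maximal slicing. The results of this section hold for any smooth pair of metrics, and hence for all $\beta_{(n)}$ and all matter sources.

### 2.1 The lapse equation

In each sector we have

$$
\partial_tK=\beta^i\partial_iK-D^2\alpha+\alpha\mathcal A,\qquad \mathcal A=K_{ij}K^{ij}+R_{\mu\nu}\nu^\mu\nu^\nu,
$$

where the Ricci term is given by (1.1). We impose $\mathcal K=\partial_t\mathcal K=0$ and use (1.2) to get

$$
D^2(W\tilde\alpha)+\eta\tilde D^2\tilde\alpha
=\tilde\alpha\Big[W\mathcal A+\eta\tilde{\mathcal A}+\lambda^{-1}(W\mathsf n^i+\tilde{\mathsf n}^i)\partial_iK\Big]. \tag{2.2}
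$$

This is one linear equation for one lapse. It is elliptic because $W\gamma^{ij}+\eta\varphi^{ij}$ is positive definite. It contains neither $\partial_tW$ nor $\partial_t\mathbf p$. The latter is the quantity that prevented [9] from making the mean gauges explicit in general.

### 2.2 Barriers and boosts

Consider a region $I\times\Omega$, where $\Omega$ is compact and $I$ is an open interval of a time coordinate $t$. Assume that the level sets of $t$ are admissible and that $\partial_t$ is timelike for $g$. Below, $c_0$ and $C$ are positive constants depending only on $\eta$ and on the metrics in a compact slab $[t_-,t_+]\times\Omega$.

For a graph $t=u(x)$, let $u_i=\partial_iu$ and $\tau=t-u(x)$, and define

$$
Q=-g^{\mu\nu}\partial_\mu\tau\,\partial_\nu\tau,\qquad
\nu^\mu=-Q^{-1/2}g^{\mu\nu}\partial_\nu\tau,\qquad
b=Q^{-1/2}+\tilde Q^{-1/2}.
$$

The admissible slopes $u_i$ form a convex set containing zero. This set is bounded because $\partial_t$ is timelike. The *boost* $b$ diverges exactly when the graph turns null for one of the metrics.

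Let $d/dx^i=\partial_i+u_i\partial_t$ be the derivative along the graph. Since $\nu^t-u_i\nu^i=Q^{1/2}$, we have

$$
-K=\frac{d\nu^i}{dx^i}+\partial_tQ^{1/2}+\nu^\mu\partial_\mu\log\sqrt{-g}.
$$

The last two terms contain no second derivatives of $u$ and are bounded by $CQ^{-1/2}$. Adding the two sectors gives

$$
-\mathcal K=\frac{d\Pi^i}{dx^i}-\Xi,\qquad \Pi^i=\nu^i+\eta\tilde\nu^i,\qquad |\Xi|\le Cb, \tag{2.3}
$$

where $\Pi^i$ and $\Xi$ are smooth functions of $(x,u,u_i)$. The flux $\Pi^i$ satisfies

$$
\frac{\partial\Pi^i}{\partial u_j}=Q^{-1/2}\gamma^{ij}+\eta\tilde Q^{-1/2}\varphi^{ij}>0,\qquad
\Pi^iu_i\ge c_0b-C. \tag{2.4}
$$

The first relation follows by differentiation. For the second, note that $Q^{1/2}\nu^t=-g^{-1}(dt,d\tau)$ is positive on the closure of the set of admissible slopes. Hence $\nu^iu_i=\nu^t-Q^{1/2}\ge c_0Q^{-1/2}-C$, and likewise for $f$.

Two consequences need no symmetry.

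**Barrier principle.** Suppose that a graph $u$ touches an admissible graph $u_B$ from the past at an interior point. There the slopes agree and $\partial^2u\le\partial^2u_B$, so (2.3) and (2.4) give $\mathcal K[u]\ge\mathcal K[u_B]$. Thus *a balanced slice cannot touch a hypersurface with $\mathcal K>0$ from the past, nor one with $\mathcal K<0$ from the future.* This extends the barrier argument of [5] to two metrics.

**Integral bound.** Let $\Omega$ have no boundary, and take the divergence in (2.3) with respect to a fixed volume form. Multiplying $\mathcal K=0$ by $e^{\Lambda u}$, with $\Lambda>0$ constant, and integrating gives

$$
0=\int_\Omega e^{\Lambda u}(\Lambda\Pi^iu_i+\Xi)\ge\int_\Omega e^{\Lambda u}\big[(\Lambda c_0-C)b-\Lambda C\big].
$$

Choosing $\Lambda$ large shows that *$\int_\Omega b$ is bounded uniformly over all balanced graphs in the slab.*

### 2.3 Existence in spherical symmetry

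In spherical symmetry the bound on $b$ becomes pointwise.

**Theorem 1.** *In the setting of subsection 2.2, let $\Omega$ be the closed unit ball and let $g$ and $f$ be invariant under rotations.*

1. *Exactly one spherically symmetric balanced slice passes through each point of the center. It is smooth, and it extends until it reaches $\partial\Omega$ or leaves every compact slab. As long as it stays in a compact slab, $b\le C$.*
2. *Suppose that $\mathcal K<0$ on $t=t_-$ and $\mathcal K>0$ on $t=t_+$. Then for every $T\in(t_-,t_+)$ there is a smooth balanced slice between these two hypersurfaces whose boundary lies at $t=T$.*

*Proof.* Let $\rho=|x|$. For a radial graph, $\Pi^i=\Pi\,x^i/\rho$. By (2.4), $\Pi$ increases with $u'$ and tends to $\pm\infty$ at the ends of the interval of admissible slopes. We can therefore invert,

$$
u'=U(\rho,u,\Pi).
$$

The function $U$ is smooth and defined for all real $\Pi$, its values are admissible slopes, and $U(0,u,0)=0$ by symmetry. Since slopes are bounded, (2.4) also gives $b\le C(1+|\Pi|)$.

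A balanced slice with a regular center at $t=t_0$ is a solution of

$$
u(\rho)=t_0+\int_0^\rho U\,d\rho',\qquad
\Pi(\rho)=\int_0^\rho\Big(\frac{\rho'}\rho\Big)^2\,\Xi\,d\rho'. \tag{2.5}
$$

This is a Volterra system with a bounded kernel. Picard iteration gives a unique local solution, which depends continuously on $t_0$. At the center, $\Pi=\rho\,\Xi|_{\rho=0}/3+o(\rho)$, so $\Pi'=\Xi-2\Pi/\rho$ is continuous. Hence $u$ is $C^2$ as a function on the ball, and it is smooth by elliptic regularity.

Inside a compact slab, (2.5) implies $|\Pi|\le C\int_0^\rho(1+|\Pi|)\,d\rho'$. Gronwall's inequality gives $|\Pi|\le e^{C\rho}-1$. This bounds $b$ and allows the solution to be continued, which proves part 1.

Part 2 follows by shooting in $t_0$, as shown in appendix A.2. ∎

## 3 The balanced slicing of the collapse

In this section we follow the balanced slices of (1.3) for all time.

### 3.1 The slice equations

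The vector $-\partial_r$ is null and future pointing for both metrics. A spherically symmetric admissible slice is therefore a graph $r=r(v)$, and its future side is that of smaller $r$. With a dot denoting $d/dv$, define

$$
y=2\dot r-1,\qquad \mu_a=\frac{2m_a}r,\qquad \sigma_a^2=y+\mu_a. \tag{3.1}
$$

The metric induced by $\mathbf g[m_a]$ is $\sigma_a^2dv^2+r^2d\Omega^2$. The slice is admissible exactly when both $\sigma_a^2$ are positive, and we then take $\sigma_a>0$. Its mean curvature in $\mathbf g[m_a]$ is (appendix A.3)

$$
r^2K_a=2r\sigma_a-\frac{m_a}{\sigma_a}-\frac d{dv}\frac{r^2}{\sigma_a}. \tag{3.2}
$$

Since $K=K_g$ and $\tilde K=K_f/c$, condition (2.1) reads $\sum_aw_aK_a=0$, with $w_g=c/(c+\eta)$ and $w_f=\eta/(c+\eta)$. This is the Euler–Lagrange equation of $L=r^2\sum_aw_a\sigma_a$. For a single metric, this Lagrangian was used in [16].

We introduce

$$
s=\sum_a\frac{w_a}{\sigma_a},\qquad
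\langle\mu\rangle=\frac1s\sum_a\frac{w_a\mu_a}{\sigma_a},\qquad
\bar\sigma=\sum_aw_a\sigma_a=s\,(y+\langle\mu\rangle).
$$

For every $r>0$ and $s>0$, the definition of $s$ determines a unique admissible $y=y(v,r,s)$, and $\partial_sy<0$. The slicing condition becomes

$$
\dot r=\tfrac12(1+y),\qquad
\dot s=\Phi:=\frac sr\Big(y-1+\tfrac32\langle\mu\rangle\Big). \tag{3.3}
$$

The energy $E=L-\dot r\,\partial L/\partial\dot r$ satisfies

$$
E=r^2s\,(\dot r-1+\langle\mu\rangle),\qquad
\dot E=r\sum_a\frac{w_a\dot m_a}{\sigma_a}\ge0. \tag{3.4}
$$

In the flat region $v\le0$, the regular slices are the hyperplanes $r=v+\xi$ with $\xi>0$. We denote by $\Sigma_\xi$ the continuation of such a hyperplane by (3.3). At $v=0$ it has $r=\xi$, $s=1$ and $E=0$, so $E\ge0$ throughout. Smaller $\xi$ means later time.

### 3.2 The global foliation

**Theorem 2.** *Let the collapse be rapid, with arbitrary $M_g,M_f>0$ and $\eta>0$. There is a $\xi_*\ge\delta$ such that the balanced slices $\Sigma_\xi$ with $\xi>\xi_*$ have the following properties.*

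1. *Each is admissible, regular at the center, and extends to spatial infinity.*
2. *They foliate, with positive lapses, a region containing the exteriors of the event horizons of both metrics.*
3. *In that region $r>\delta$ for $v\ge0$, so the curvatures of $g$, $f$ and $h$ are bounded.*
4. *As $\xi\downarrow\xi_*$, they converge to an admissible slice on which $r\to r_*$ and $\dot r\to0$ as $v\to\infty$. Here $r_*$ is the unique root in $(0,2M_-)$ of*

$$
\sum_aw_a\frac{3M_a-2r}{\sqrt{2M_a-r}}=0. \tag{3.5}
$$

*The slices are smooth wherever the mass functions are.*

*Proof.* **Bounds.** The Cauchy–Schwarz inequality gives $\bar\sigma s\ge1$. Hence

$$
r\dot s=\bar\sigma-s+\tfrac12s\langle\mu\rangle\ge s^{-1}-s,
$$

so $s\ge1$ throughout. It follows that $0<\min_a\sigma_a\le1/s\le1$, which by (3.1) means

$$
\frac12-\frac{m_-}r<\dot r\le1-\frac{m_-}r. \tag{3.6}
$$

In particular $y\le1$, and (3.3) gives $\dot s/s\le3\max_aM_a/r^2$. The solution therefore exists as long as $r$ stays away from zero. It remains admissible, because $\sigma_a\ge w_a/s$.

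**Ordering.** Appendix A.4 shows that, at fixed $v$ and $s$,

$$
r^2\partial_r\Phi\le-2E/r^2\le0. \tag{3.7}
$$

Together with $\partial_sy<0$, this means that the pair $(\partial_\xi r,-\partial_\xi s)$ obeys a linear system with nonnegative off-diagonal coefficients. Its initial value is $(1,0)$. Therefore

$$
\partial_\xi r>0,\qquad \partial_\xi s\le0. \tag{3.8}
$$

**Escaping slices.** By (3.6), a solution that reaches $r\ge2M_-$ at some $v\geq0$ has $\dot r>0$ from then on, and $r\to\infty$. We call such a solution escaping. The escaping values of $\xi$ form an open set containing $(2M_-,\infty)$. Let $(\xi_*,\infty)$ be its unbounded component.

If $r<m_-$ at some $v$, then (3.6) gives $\dot r<0$, and both inequalities persist. Every escaping solution therefore has $r\ge m_-(v)$ for all $v\ge0$. For $v\ge v_0$ this gives $r\ge\delta$. For $0\le v\le v_0$, the bound $\dot r\le1$ gives $r(v)\ge r(v_0)-v_0\ge\delta$.

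Thus $\xi_*\ge\delta$. By continuous dependence, the solution with $\xi=\xi_*$ also has $r\ge\delta$, and so exists for all $v$. It does not escape, so it has $r<2M_-$.

On an escaping slice, $E$ is constant for $v\ge v_1$. Equation (3.4) gives first $\dot r=1+O(r^{-1})$, hence $\sigma_a=1+O(r^{-1})$, and then

$$
\dot r=1-\frac2r\sum_aw_aM_a+O(r^{-2}). \tag{3.9}
$$

The slice thus reaches spatial infinity. This proves part 1.

**The foliated region.** By (3.8), the slices with $\xi>\xi_*$ foliate the whole past side of $\Sigma_{\xi_*}$. With $-\xi$ as the time coordinate, the lapses are

$$
\alpha=\frac{\partial_\xi r}{\sigma_g}>0,\qquad \tilde\alpha=\frac{c\,\partial_\xi r}{\sigma_f}>0. \tag{3.10}
$$

The slice $\Sigma_{\xi_*}$ is admissible. A future directed causal curve of either metric that starts on it, or on its future side, therefore stays in $r<2M_-$. All points outside either event horizon must then lie in the foliated region. This proves parts 2 and 3.

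Part 4 concerns the autonomous motion for $v\ge v_1$ and is proved in appendix A.5. ∎

The foliation also persists under perturbations without symmetry. Take smooth mass functions, restrict $\xi$ to a compact subinterval of $(\xi_*,\infty)$, and cut the slices off at a large radius. Write nearby hypersurfaces as graphs in the time coordinate $-\xi$. Constant graphs are balanced, so the linearization of $\mathcal K$ is an elliptic operator with no zeroth order term. Its Dirichlet problem is uniquely solvable by the maximum principle. The implicit function theorem in Hölder spaces then gives a nearby balanced foliation for every pair of metrics sufficiently $C^3$-close to (1.3).

## 4 The mean gauges

In this section we first correct the equation for the mean maximal slicing. We then determine when that slicing, and others built on one metric, can be used.

### 4.1 The mean maximal slicing is elliptic

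In [9] the mean curvature with respect to $h$ is written as

$$
K^\#=\tfrac12\big(\mathcal N^i\partial_i\log H+\mathcal M\big),
$$

where $\mathcal N^i$ and $\mathcal M$ are functions of the fields on the slice. It is concluded there that $K^\#=0$ is a differential equation for $H$, and that preserving it requires a constrained evolution of $H$.

However, $\mathcal N^i$ vanishes on every solution. Let the slice be $t=0$, and replace $t$ by $\psi t$ for an arbitrary function $\psi(x)>0$. The slice, the fields on it and $K^\#$ are unchanged, while $H$ is divided by $\psi$. Hence $\mathcal N^i\partial_i\log\psi=0$ for all $\psi$, and

$$
\mathcal N^i=0. \tag{4.1}
$$

This can be checked against the definition in [9],

$$
\mathcal N^i=\frac{\tilde{\mathsf n}^i-W\mathsf n^i}{\sqrt{W\lambda}}-\mathcal P^i.
$$

Here $\mathcal P^i$ is the coefficient of $\partial_i\log H$ in $\mathbf p\cdot(\partial_t-q^j\partial_j)\mathbf p/(H\lambda^2)$, and $q^j$ is the mean shift. In spherical symmetry, the lapse gradients enter the evolution equation for $p$ given there as $\lambda(\partial_r\tilde\alpha/\tilde A-\partial_r\alpha/A)$, where $A$ and $\tilde A$ are the radial vielbein components. Using $\mathsf n^r=p/A$, $\tilde{\mathsf n}^r=p/\tilde A$ and (1.2), we obtain $\mathcal P^r=(\tilde{\mathsf n}^r-W\mathsf n^r)/\sqrt{W\lambda}$. This confirms (4.1), so the nonzero $\mathcal N^r$ printed in the appendix of [9] is incorrect.

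The condition $K^\#=0$ is thus a constraint on the initial data. As for any Lorentzian metric, it is preserved by the elliptic equation

$$
\chi^{ij}D^\#_iD^\#_jH=H\big(K^\#_{ij}K^{\#ij}+R_{\mu\nu}(h)\,\nu^{\#\mu}\nu^{\#\nu}\big). \tag{4.2}
$$

The mean $1+\log$ condition simplifies to $\partial_tH=q^j\partial_jH-\mathcal MH$.

### 4.2 The sharp range of the mean maximal slicing

It costs nothing to treat every *composite metric*

$$
k=a_0g+a_1h+a_2f,
$$

with nonnegative constants $a_i$, not all zero. This class contains $g$, $f$, $h$ and the effective metric of [17]. On the solutions (1.3), $k$ is a constant multiple of $\mathbf g[m_k]$, where $m_k=\vartheta m_g+(1-\vartheta)m_f$ and $\vartheta\in[0,1]$ is independent of the masses. We write $M_k$ for the final value of $m_k$.

Applying Theorem 2 with both mass functions equal to $m_k$ gives the spherically symmetric maximal slicing of $k$. Its limit cylinder is $r=3M_k/2$.

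**Theorem 3.** *Let the collapse be rapid. The maximal slicing of $k$ is admissible if $m_k\le\frac43m_-$ for all $v$. If $M_k>\frac43M_-$, a slice turns null for $g$ or $f$ after a finite time, at a point with $r\ge\delta$.*

*Proof.* Write $m=m_k$, $\sigma^2=y+2m/r$ and $z=r\sigma^2$. Since $r\sigma_a^2=z-2(m-m_a)$, a slice is admissible exactly when

$$
z>2(m-m_-). \tag{4.3}
$$

The equations (3.3) for a single metric give

$$
r\dot\sigma=\sigma\Big(1-\sigma^2-\frac mr\Big),\qquad
2r\dot r=z+r-2m,\qquad 2r^2\dot z=z(5r-3z-6m). \tag{4.4}
$$

We claim that $z>m/2$ on every escaping slice.

First, such a slice never has $r\le3m/2$ and $z\le m/2$ at the same point. Suppose that it does at $v'$, and put $X=r-\frac32m(v')$ and $Z=z-\frac12m(v')$. Since $m$ is nondecreasing, for $v\ge v'$ we have

$$
2r\dot X\le X+Z,\qquad 2r^2\dot Z\le z(5X-3Z).
$$

The off-diagonal coefficients are positive, so $X,Z\le0$ persists. This contradicts escape.

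Second, $\sigma^2>1/3$ everywhere. Initially $\sigma=1$. At a first point with $\sigma^2=1/3$ we would have $\dot\sigma\le0$. By (4.4) this means $r\le3m/2$, and then $z=r/3\le m/2$, which we have just excluded.

The claim follows from the first statement where $r\le3m/2$, and from $z>r/3$ elsewhere. If $m\le\frac43m_-$, then $m/2\ge2(m-m_-)$, so (4.3) holds.

Now let $M_k>\frac43M_-$. On the limit slice, $r\to3M_k/2$ and $\dot r\to0$, so $z\to M_k/2<2(M_k-M_-)$. By continuity, (4.3) fails on all slices with $\xi$ close to $\xi_*$.

Since $z>r/3$, a failure requires $r<6M_k$. Slices with large $\xi$ are therefore admissible. Moreover, on slices near any given escaping slice, a failure can occur only in a fixed compact range of $v$. The supremum of the inadmissible values of $\xi$ is thus some $\xi_b>\xi_*$, and on $\Sigma_{\xi_b}$ one of the $\sigma_a^2$ has minimum zero. ∎

When $m_g$ and $m_f$ are proportional, the two cases are complementary. Taking $k=h$, we find that

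$$
\boxed{\ \text{the mean maximal slicing is admissible if and only if}\quad \frac35\le\frac{M_g}{M_f}\le\frac53\ }
$$

For maximal slicing with respect to $g$, the condition is $M_g/M_f\le4/3$.

At the breakdown of the mean maximal slicing, $h$ and its lapse are regular. By (3.10), however, one of $\alpha,\tilde\alpha$ diverges, and so does $\lambda=(\sigma_g^2+\sigma_f^2)/(2\sigma_g\sigma_f)$.

### 4.3 No single composite metric suffices

The failure is not special to maximal slicing or to spherically symmetric slices. In this subsection, a slice of (1.3) is any $C^1$ hypersurface that is closed as a subset of spacetime and divides it into a past and a future side. We use two properties of a slicing.

- It is *singularity avoiding* if some set $\{v\ge v_2,\ r\le r_0\}$, with $r_0>0$, lies on the future side of all slices.
- It is *exhaustive* if some worldline of fixed radius $R$ and fixed angles meets slices at arbitrarily large $v$.

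Every admissible slicing with both properties satisfies

$$
r_0\le2M_-. \tag{4.5}
$$

To see this, suppose that $r_0>2M_a$. We may assume $v_2\ge v_1$, and necessarily $R>r_0$. The outgoing radial null ray of the metric $a$ from $(v_2,r_0)$, at the given angles, reaches $r=R$ at finite $v$. From there on, the worldline $r=R$ is timelike for that metric. Together they form a causal curve that starts on the future side of every slice, and so meets none. This contradicts exhaustiveness.

In particular, *if $M_-=0$, no admissible slicing is both singularity avoiding and exhaustive.* The range of masses in Theorem 2 is therefore optimal.

**Theorem 4.** *Fix a composite metric $k$ and a number $M>0$. Take any singularity avoiding, exhaustive slicing of the Vaidya spacetime with $m=\min(2v,M)$ for $v\ge0$. Then there is a rapid collapse solution (1.3), with positive masses and $m_k=m$, on which this slicing is not admissible.*

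*Proof.* Exchanging $g$ and $f$ if necessary, we may assume $\vartheta>0$. Choose $0<M_f<\min(M,r_0/2)$, and for $v\ge0$ set

$$
m_f=\min(2v,M_f),\qquad m_g=m_f+\frac{m-m_f}\vartheta.
$$

Both functions are nondecreasing, $m_k=m$, and $m_-=m_f$. Condition (1.5) holds with $v_0=M_f/2$. Since $r_0>2M_-$, the slicing is not admissible by (4.5). ∎

The solutions in this proof all have the same $k$. A gauge that refers only to $k$, with given initial and boundary conditions, produces the same slices on all of them. It must then fail to avoid the singularity, fail to be exhaustive, or become inadmissible on some of them. The balanced slicing succeeds on all of them by Theorem 2.

The theorem covers the mean standard gauge, because the advective $1+\log$ condition does not depend on the shift. Its stationary trumpet slices approach $r\approx1.312M_h$ [18]. That cylinder is timelike for the lighter metric once the mass ratio exceeds about $2.05$, and the trumpet slices are then inadmissible.

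### 4.4 Simultaneous maximal slicing

Consider a spherically symmetric slice of (1.3) that extends to $r=\infty$ and is maximal for $\mathbf g[m_a]$. Equation (3.4) with a single weight reads

$$
\sigma_a^2=1-\frac{2M_a}r+\frac{2E\sigma_a}{r^2}
$$

for $v\ge v_1$, with $E$ constant. Hence $\dot r=1-2M_a/r+O(r^{-2})$. If $M_g\ne M_f$, this cannot hold for both metrics. The two maximal slicing conditions considered in [9] therefore have no common spherically symmetric solution on these spacetimes.

## 5 Conclusions and outlook

The mean gauges are not singularity avoiding slicings for both metrics in general. They keep the slices spacelike for $h$, which is weaker than admissibility. The mean maximal slicing fails beyond the mass ratio $5/3$, and no other condition on a single composite metric works for all ratios.

The balanced slicing behaves differently because its flux diverges at both null cones. In any spherically symmetric bimetric spacetime, its slices cannot turn null in a compact region. On the rapid collapse solutions, it covers both exteriors with bounded curvature for all positive masses.

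Three matters remain open.

1. Without symmetry, we have proved the barrier principle, the integral bound and the persistence result of subsection 3.2. We have not proved a pointwise bound on the boost like those of [6, 7].
2. The solutions (1.3) lie on the branch selected by the first condition in (1.4). Theorem 1 does not depend on this, and appendix A.1 shows that the mean maximal slicing also fails off this branch, although with sources that violate the energy conditions. A global result for generic parameters and ordinary matter is still missing.
3. The well-posedness and numerical behavior of the evolution equations coupled to (2.2) remain to be studied.

## A Explicit computations

### A.1 The field equations of the collapse solutions

Let $g$ and $f/c^2$ have the form $-F_a\,dv^2+2\,dv\,dr+r^2d\Omega^2$. Then

$$
g^{-1}f=c^2(1+2N),\qquad N=\tfrac12(F_g-F_f)\,\partial_r\otimes dv,\qquad N^2=0.
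$$

Hence $S=c(1+N)$, and $h/c$ has the same form with $F_h=(F_g+F_f)/2$. From $e_n(S)=\binom4nc^n$ and $S^j=c^j(1+jN)$, we obtain

$$
Y_n(S^{\pm1})=c^{\pm n}\Big[\binom3n\mp\binom2{n-1}N\Big].
$$

Each interaction term in (1.1) is thus a constant times the identity, plus a multiple of $(\beta_{(1)}+2c\beta_{(2)}+c^2\beta_{(3)})N$. Under (1.4), both interaction terms vanish. The remaining equations are those of GR, with $G_{vv}=2\dot m_a/r^2\ge0$.

For arbitrary $\beta_{(n)}$, take instead $F_{g,f}=1-2m(v)/r\pm\epsilon(v)/r^2$, with $\epsilon=0$ for $v\le0$. Then $N=\epsilon\,r^{-2}\partial_r\otimes dv$ is divergence free for both metrics, so (1.1) holds with conserved sources. These sources violate the energy conditions. The mean metric is still $c\,\mathbf g[m]$.

Suppose that $m$ satisfies (1.5) and that the final values obey $\epsilon>3M^2/4$. Then $F_g>0$ on the limit cylinder $r=3M/2$ of the mean maximal slicing. Its late slices are therefore not spacelike for $g$.

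### A.2 The shooting argument

For $t_0\in[t_-,t_+]$, let $u$ solve (2.5). Let $A_+$ be the set of $t_0$ for which there is a $\rho_1\le1$ such that

- $u>t_-$ on $[0,\rho_1]$, and
- either $u(\rho_1)>t_+$, or $\rho_1=1$ and $u(1)>T$.

Define $A_-$ by reversing the inequalities and exchanging $t_+$ and $t_-$. The two sets are disjoint, and they are open by continuous dependence.

By the barrier principle, $u$ cannot have a local maximum equal to $t_+$, or a local minimum equal to $t_-$, at any $\rho<1$. This includes the center, so $t_\pm\in A_\pm$. Since the interval is connected, some $t_0\in(t_-,t_+)$ belongs to neither set.

If the corresponding solution left the open slab, consider its first contact with $t_\pm$. Either the contact occurs at $\rho=1$, or the solution passes beyond $t_\pm$ at nearby radii. In both cases $t_0\in A_\pm$, a contradiction. The solution therefore stays inside the slab, reaches $\rho=1$ by part 1, and has $u(1)=T$.

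### A.3 The mean curvature of a graph $r=r(v)$

Drop the index $a$, and let $F=1-2m/r$. Extend $\sigma^2=2\dot r(v)-F(v,r)$ off the slice by treating $r$ in $F$ as an independent variable. The future unit normal is

$$
\nu=\sigma^{-1}(\partial_v+\dot r\,\partial_r)-\sigma\,\partial_r.
$$

Since $\sqrt{-g}$ is proportional to $r^2$,

$$
-r^2K=(\partial_v+\dot r\,\partial_r)\frac{r^2}\sigma-\partial_r(r^2\sigma).
$$

Inserting $\partial_r\sigma=-m/(r^2\sigma)$ gives (3.2). Summing with the weights $w_a$ gives

$$
\frac d{dv}(r^2s)=2r\bar\sigma-\tfrac12rs\langle\mu\rangle,
$$

which is the second equation in (3.3).

### A.4 The ordering inequality

Define

$$
\langle\mu\rangle_3=\frac{\sum_aw_a\mu_a\sigma_a^{-3}}{\sum_aw_a\sigma_a^{-3}}.
$$

Compared with $\langle\mu\rangle$, the weights carry an extra factor $\sigma_a^{-2}$, which decreases with $\mu_a$. Hence $\langle\mu\rangle_3\le\langle\mu\rangle$.

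At fixed $v$ and $s$, we have $r\partial_r\mu_a=-\mu_a$. Differentiating the definitions of $s$ and $\bar\sigma$ gives

$$
r\partial_ry=\langle\mu\rangle_3,\qquad
r\partial_r\bar\sigma=\tfrac12s\big(\langle\mu\rangle_3-\langle\mu\rangle\big).
$$

Since $r\Phi=\frac32\bar\sigma-\frac12ys-s$, it follows that

$$
\begin{aligned}
r^2\partial_r\Phi
&=\tfrac14s\langle\mu\rangle_3-\tfrac34s\langle\mu\rangle-s\big(y-1+\tfrac32\langle\mu\rangle\big)\\
&=-\frac{2E}{r^2}-\frac s4\big(\langle\mu\rangle-\langle\mu\rangle_3\big).
\end{aligned}
$$

This proves (3.7).

### A.5 The limit slice

For $v\ge v_1$, let $F_a=1-2M_a/r$. The conserved energy satisfies

$$
E=r^2\sum_aw_a\frac{\dot r-F_a}{\sigma_a},\qquad
\frac{\partial E}{\partial\dot r}=r^2\dot r\sum_a\frac{w_a}{\sigma_a^3}.
$$

At fixed $r<2M_-$, it has a strict minimum at $\dot r=0$, with value

$$
\mathcal V(r)=r^{3/2}\sum_aw_a\sqrt{2M_a-r}.
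$$

The left side of (3.5) equals $r^{-1/2}\mathcal V'$. It is positive at $r=0$ and tends to $-\infty$ as $r\to2M_-$. It is also decreasing, since its terms have derivatives $w_a(r-\frac52M_a)(2M_a-r)^{-3/2}<0$. Thus $r_*$ is unique, and $\mathcal V$ increases on $(0,r_*)$ and decreases on $(r_*,2M_-)$.

Suppose that at some $v\ge v_1$ a solution is at $r_1<2M_-$, with $r_1\neq r_*$, and is moving away from $r_*$. As it continues, $E>\mathcal V(r_1)\ge\mathcal V(r)$, so $\dot r$ cannot vanish. There are two cases.

- If $r_1<r_*$, the solution does not escape.
- If $r_1>r_*$, then on the compact set $r_1\le r\le2M_-$, $0\le\dot r\le1$ we have $0\le(\dot r-F_a)/\sigma_a\le\sigma_a$. So $E$ extends continuously to this set, with $E=\mathcal V$ at $\dot r=0$. Hence $\dot r$ has a positive lower bound along the solution, which reaches $2M_-$ and escapes.

The solution with $\xi=\xi_*$ cannot be in the second case, because it does not escape. It cannot be in the first, because that open condition would then hold for nearby escaping solutions. Therefore $(r-r_*)\dot r\le0$ for all $v\ge v_1$, and $r$ converges to some $r_\infty\in[\delta,2M_-)$.

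Along some sequence of times $\dot r\to0$, so $E=\mathcal V(r_\infty)$. Conservation of $E$ then gives $\dot r\to0$ as $v\to\infty$. Consequently $r^2s$ converges, while

$$
\frac d{dv}(r^2s)=\frac{\partial L}{\partial r}\longrightarrow\mathcal V'(r_\infty).
$$

This forces $\mathcal V'(r_\infty)=0$, so $r_\infty=r_*$.
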